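\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\newcommand{\les}{\lesssim}

\begin{document}
\title[Unconditional well-posedness of KP]{A short proof of the unconditional well-posedness of the KP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guo and Molinet that the KP equations are unconditionally locally well-posed in $H^{s,0}(\R^2)$ for $s>3/4$, and that KP-I is unconditionally globally well-posed in the energy spaces $E^s$, $s\ge1$. The main step is one integration by parts in time, combined with a trilinear inequality that follows from a change of variables and the Cauchy--Schwarz inequality. No Bourgain space is used.
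\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider real-valued solutions of the Kadomtsev--Petviashvili equations
\begin{equation}\label{KP}
\begin{cases}
(u_t+u_{xxx}+uu_x)_x+\epsilon u_{yy}=0,\qquad (x,y)\in\R^2,\\
u(0)=\phi .
\end{cases}
\end{equation}
The sign $\epsilon=-1$ gives KP-I and $\epsilon=1$ gives KP-II. Let $\D=\partial_x^{-1}\partial_y$ be the Fourier multiplier with symbol $\mu/\xi$. The quantities
\[
M(u)=\int_{\R^2}u^2,\qquad E(u)=\int_{\R^2}\Bigl(\frac12u_x^2-\frac\epsilon2(\D u)^2-\frac16u^3\Bigr)
\]
are formally conserved, and the quadratic part of $E$ is positive for KP-I.

The KP-II equation can be solved by iteration, in $L^2$ by Bourgain \cite{Bo} and in the critical space by Hadac, Herr and Koch \cite{HHK}. For KP-I, Molinet, Saut and Tzvetkov \cite{MST1} showed that iteration fails in the anisotropic Sobolev spaces. After global results for more regular data \cite{MST2,Ke}, Ionescu, Kenig and Tataru \cite{IKT} reached the energy space by means of short-time Bourgain spaces. Their method gives local well-posedness in $H^{s,0}$ for $s\ge1$ \cite{GPW}, and even for $s>1/2$ \cite{Gu,KSS}, with uniqueness in an auxiliary space. Here
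\[
\|\phi\|_{H^{s,0}}=\|(1-\partial_x^2)^{s/2}\phi\|_{L^2(\R^2)},\qquad
\|\phi\|_{E^s}^2=\|\phi\|_{H^{s,0}}^2+\|\D\phi\|_{H^{s-1,0}}^2 ,
\]
so that $E^1$ is the energy space.

Guo and Molinet \cite[Theorem 1.1]{GM} obtained uniqueness with no auxiliary space, that is, unconditional uniqueness in the sense of Kato \cite{Ka}. Their method was adapted to the fifth-order equations in \cite{Pa}. Our purpose is to give a simpler proof of their theorem, which we state as follows.

\begin{theorem}\label{main}\text{ }\\
(1) Let $\epsilon=\pm1$, $s>3/4$, and let $s_0\in(3/4,1)$ with $s_0\le s$. For $R>0$ set $T=c(1+R)^{-6}$, where $c=c(s,s_0)>0$ is small. Every $\phi\in H^{s,0}$ with $\|\phi\|_{H^{s_0,0}}\le R$ gives rise to a solution $u\in C([0,T];H^{s,0})$ of \eqref{KP}, and $\phi\mapsto u$ is continuous for these topologies. For any $T'>0$, \eqref{KP} has at most one solution in $L^\infty(0,T';H^{s,0})$.\\
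(2) Let $\epsilon=-1$, $s\ge1$ and $\phi\in E^s$. Then this solution is global, belongs to $C(\R;E^s)$, and conserves $M$ and $E$. For every $T>0$ the map $\phi\mapsto u$ is continuous from $E^s$ to $C([-T,T];E^s)$.
\end{theorem}

As in \cite{IKT,GM}, we use energy estimates, so we must bound time integrals of trilinear forms. Let $N$ and $K$ be the largest and the smallest of the three $x$-frequencies, and let $\Omega$ be the resonance function. We write
\begin{equation}\label{split}
1=\frac{N}{N+i\Omega}+\frac{i\Omega}{N+i\Omega}
\end{equation}
and integrate by parts in time in the second term. The denominator never vanishes, so the resonances of KP-I need no separate treatment. Every resulting term is controlled by one inequality with no time variable: the multiplier $(N+|\Omega|)^{-1}$ defines a trilinear form on $L^2$ of norm $O(N^{-1}K^{-1/2}\log 2K)$. We prove it for both signs at once. In suitable coordinates, the form is an average of traces of products of three Hilbert--Schmidt operators.

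This replaces the Bourgain spaces, the smoothing lemma of \cite{IKT}, the time cutoffs and the commutator estimates used in \cite{GM}. Only one Strichartz estimate is needed, and no weight is placed on low frequencies. A single linear estimate (Proposition \ref{linear}) gives uniqueness, the compactness of Galerkin approximations and, by duality, the bound on $\D u$. In particular, we do not rely on any earlier existence theorem for \eqref{KP}.

\begin{remark}
The ingredients have the following antecedents. The time scale $1/N$, the gain $N^{-1}K^{-1/2}$, and the idea of estimating differences in a weaker norm come from \cite{IKT}; see also \cite{CIKS}. Differences at negative regularity are estimated in \cite{GM,Gu,KSS}, in \cite{Gu} without a low-frequency weight. The identity \eqref{split} is a regularized normal form, in the line of \cite{Sh,BIT,HITW}, and its denominator imitates the modulation weight in the short-time spaces of \cite{IKT}. For $\theta=\pm\sqrt3$, our coordinates \eqref{coord} are the classical parametrization of the KP-I resonances, see Zakharov and Schulman \cite{ZS}. Related coordinates appear in \cite[Lemma 5.1]{IKT} and, on the torus, in Bozgan and Radu \cite{BR}. The link with Loomis--Whitney inequalities is developed in \cite{SS,KSS}. Lemma \ref{disp} goes back to Saut \cite{Sa}, Lemma \ref{KT} is the device of Koch and Tzvetkov \cite{KT} (see also \cite{Ke}), and Proposition \ref{reg} plays the role of \cite[Proposition 3.1]{GM}. The use of frequency weights for continuity \cite{KT,Ta}, and of time reversal for the energy \cite{GM,BR}, is standard.
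\end{remark}

\begin{remark}
The condition $s>3/4$ enters in Propositions \ref{reg} and \ref{linear}. We do not recover the conditional results of \cite{Gu,KSS} for $1/2<s\le3/4$, and we do not discuss the further results of \cite{GM} on non-decaying backgrounds.
\end{remark}

\section{Preliminaries}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^2)$, and $L^q_TL^r=L^q(0,T;L^r(\R^2))$. The Fourier transform is taken in space only, with variable $\zeta=(\xi,\mu)$. The number $\delta>0$ may be taken as small as we wish. Implicit constants may depend on $\delta$ and on the Sobolev indices. \emph{In Sections \ref{S3}--\ref{S6} we assume $0<T\le1$.}

The letters $K,M,N$ denote elements of $\{1,2,4,\dots\}$. Fix a smooth even function $\eta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set $\chi_1=\eta$, and $\chi_N=\eta(\cdot/N)-\eta(2\,\cdot/N)$ for $N\ge2$. Let $P_N$ be the multiplier with symbol $\chi_N(\xi)$. Thus $P_1$ contains all low frequencies. If $\xi_j\in\operatorname{supp}\chi_{N_j}$ and $\xi_1+\xi_2+\xi_3=0$, then the two largest of $N_1,N_2,N_3$ are comparable.

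Let $\omega(\zeta)=\xi^3-\epsilon\mu^2/\xi$, let $U(t)$ be the unitary multiplier $e^{it\omega}$, and let $L=\partial_t+\partial_x^3+\epsilon\partial_x^{-1}\partial_y^2$. By $Lv=F$ we mean that
\begin{equation}\label{duh}
\wh v(t)=e^{it\omega}\wh v(0)+\int_0^te^{i(t-\tau)\omega}\wh F(\tau)\,d\tau .
\end{equation}
Suppose that $u\in L^\infty_TL^2$ solves the equation in \eqref{KP} in the sense of distributions. Then $\wh{u^2}$ is bounded and $\partial_t\wh u=i\omega\wh u-\frac{i\xi}2\wh{u^2}$ on $\{\xi\ne0\}$. Hence, after modification on a null set of times, $u$ is weakly continuous in $L^2$ and $Lu=-\frac12\partial_x(u^2)$. This gives a meaning to $u(0)=\phi$. Conversely, $Lu=-\frac12\partial_x(u^2)$ implies the equation in \eqref{KP}.

The equation is invariant under translations, under the reversal $(t,x)\mapsto(-t,-x)$, and under the scaling $u_\lambda=\lambda^2u(\lambda^3t,\lambda x,\lambda^2y)$. Scaling is an isomorphism of $H^{s,0}$ and of $E^s$, it multiplies $M$ and $E$ by positive constants, and
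\begin{equation}\label{scale}
\|\phi_\lambda\|_{H^{s,0}}\le\lambda^{1/2}\|\phi\|_{H^{s,0}}\qquad(0<\lambda\le1,\ s\ge0).
\end{equation}

All our estimates are expressed in terms of
\[
[v]_N=\|P_Nv\|_{L^\infty_TL^2}+N^{-1}\|P_NLv\|_{L^1_TL^2}.
\]
If $[v]_N<\infty$, then $U(-t)P_Nv(t)$ is absolutely continuous in $L^2$. In particular $P_Nv\in C([0,T];L^2)$ and $\frac d{dt}\|P_Nv\|^2=2\langle P_NLv,P_Nv\rangle$.

\begin{lemma}\label{disp}
The convolution kernel $G_N(t)$ of $\partial_xP_NU(t)$ satisfies
\begin{equation}\label{kernel}
\int_{-1}^1\|G_N(t)\|_{L^\infty}\,dt\les N^{1+\delta}.
\end{equation}
If $\wh f$ is supported in $\{|\xi|\le2N\}$, then
\begin{equation}\label{str}
\|U(t)f\|_{L^2_1L^\infty}\les N^\delta\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(\xi)$ be $i\xi\chi_N(\xi)/N$ or $\chi_N(\xi)^2$, and let $0<|t|\le1$. Computing the Gaussian integral in $\mu$, we bound the kernel of the multiplier $\psi e^{it\omega}$ by
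\[
C|t|^{-1/2}\sum_\pm\sup_{x'\in\R}\Bigl|\int_{\pm\xi>0}|\xi|^{1/2}\psi(\xi)e^{i(t\xi^3+x'\xi)}\,d\xi\Bigr| .
\]
This is $O(N^{3/2}|t|^{-1/2})$. It is also $O(|t|^{-1})$. For $N=1$ this follows from the first bound. For $N\ge2$ it follows from van der Corput's lemma \cite[Chapter VIII]{St}, which states that on an interval $|\int e^{i\Phi}g|\les(\inf|\Phi''|)^{-1/2}(\|g\|_{L^\infty}+\|g'\|_{L^1})$. Using the first bound for $|t|\le N^{-3}$ and the second one otherwise, we see that the kernel has $L^1(-1,1;L^\infty)$ norm $O(\log2N)$.

The first choice of $\psi$ gives \eqref{kernel}. The second one gives $\|U(t)P_Nf\|_{L^2_1L^\infty}\les N^\delta\|f\|$, by the $TT^*$ argument and Young's inequality. Writing $f=\sum_{M\le2N}P_Mf$, we get \eqref{str}.
\end{proof}

\section{Strichartz estimates for solutions}\label{S3}

\begin{lemma}\label{KT}
We have $\|P_Nv\|_{L^1_TL^\infty}\les N^{\frac12+\delta}[v]_N$. Consequently,
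\begin{equation}\label{prod}
\|P_Kv\,P_Mw\|_{L^1_TL^2}\les\min(K,M)^{\frac12+\delta}[v]_K[w]_M .
\end{equation}
\end{lemma}

\begin{proof}
Cut $[0,T]$ into $N$ equal intervals $I$. By H\"older's inequality, \eqref{duh} and \eqref{str},
\[
\|P_Nv\|_{L^1_IL^\infty}\les N^{-\frac12+\delta}\bigl(\|P_Nv\|_{L^\infty_TL^2}+\|P_NLv\|_{L^1_IL^2}\bigr).
\]
Now sum over $I$. For \eqref{prod}, put the factor of lower frequency in $L^1_TL^\infty$.
\end{proof}

The next result says that the quantities $[u]_N$ are controlled for every solution in $L^\infty_TH^{s,0}$. This is why uniqueness will be unconditional.

\begin{proposition}\label{reg}
Let $3/4<s<1$, and let $u$ solve \eqref{KP} with $R:=\|u\|_{L^\infty_TH^{s,0}}\le1$. Then $u\in L^1_TL^\infty$ and $[u]_N\les RN^{-s}$.
\end{proposition}

\begin{proof}
We have $P_N(u^2)=P_Ng_N$, where $g_N=\sum_{M\ge N/8}P_Mu\,(P_{\le M}u+P_{<M}u)$. Hence
\begin{equation}\label{reg1}
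[u]_N\les\|P_Nu\|_{L^\infty_TL^2}+\|g_N\|_{L^1_TL^2}\les RN^{-s}+R\sum_{M\ge N/8}M^{-s}\sum_{K\le M}\|P_Ku\|_{L^1_TL^\infty}.
\end{equation}
Moreover $\|g_N\|_{L^\infty_TL^1}\les R^2N^{-s}$ and
\[
P_Nu(t)=U(t)P_N\phi-\frac12\int_0^tG_N(t-\tau)*g_N(\tau)\,d\tau .
\]
So Lemma \ref{disp} gives $\|P_Nu\|_{L^1_TL^\infty}\les RN^{1-s+\delta}$. Inserting this in \eqref{reg1}, we get $[u]_N\les RN^{1-2s+\delta}$. Lemma \ref{KT} now gives $\|P_Nu\|_{L^1_TL^\infty}\les RN^{\frac32-2s+2\delta}$, which is summable when $\delta<s-3/4$. A second use of \eqref{reg1} ends the proof.
\end{proof}

\section{The trilinear estimate}

Let $\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$, with the permutation invariant measure $d\zeta_1d\zeta_2$. On $\Gamma$ we have the usual identity
\begin{equation}\label{res}
\Omega:=\sum_{j=1}^3\omega(\zeta_j)=\xi_1\xi_2\xi_3\,(3+\epsilon\theta^2),\qquad
\theta:=\frac{\xi_1\mu_2-\xi_2\mu_1}{\xi_1\xi_2\xi_3}.
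\end{equation}
For both signs of $\epsilon$, it follows that
\begin{equation}\label{res2}
|\Omega|\ge|\xi_1\xi_2\xi_3|\,d(\theta),\qquad d(\theta):=\bigl||\theta|-\sqrt3\bigr| .
\end{equation}
Note also that $d\mu_2=|\xi_2\xi_3|\,d\theta$ when $\xi_1,\xi_2,\mu_1$ are fixed. In the next two lemmas, $f_j=f_j(\zeta_j)$ are nonnegative functions of norm $1$ in $L^2(\R^2)$.

\begin{lemma}\label{trace}
For every measurable $\beta\ge0$,
\[
\int_\Gamma\frac{\beta(\theta)\,f_1f_2f_3}{|\xi_1\xi_2\xi_3|^{1/2}}\le\int_\R\frac{\beta(\theta)}{|2\theta|^{1/2}}\,d\theta .
\]
\end{lemma}

\begin{proof}
The map $Z_\theta(p,q)=(p-q,\theta(p^2-q^2))$ is a bijection of $\R^2$ up to null sets, with Jacobian $|2\theta(p-q)|$. Put
\begin{equation}\label{coord}
\zeta_1=Z_\theta(p_2,p_3),\qquad\zeta_2=Z_\theta(p_3,p_1),\qquad\zeta_3=Z_\theta(p_1,p_2).
\end{equation}
This point lies in $\Gamma$. It satisfies $\mu_2/\xi_2-\mu_1/\xi_1=\theta\xi_3$, so $\theta$ has the same meaning as in \eqref{res}. For fixed $\theta\neq0$, $\zeta_1$ determines $(p_2,p_3)$, and then $\xi_2$ determines $p_1$. Thus $(\theta,p_1,p_2,p_3)$ are coordinates on almost all of $\Gamma$, and
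\[
d\zeta_1d\zeta_2=|\xi_2\xi_3|\,d\zeta_1\,d\xi_2\,d\theta=|2\theta\xi_1\xi_2\xi_3|\,dp\,d\theta .
\]
The functions $g_j^\theta(p,q)=|2\theta(p-q)|^{1/2}f_j(Z_\theta(p,q))$ have norm $1$ in $L^2(\R^2)$, and the integral to be estimated equals
\[
\int_\R\frac{\beta(\theta)}{|2\theta|^{1/2}}\int_{\R^3}g^\theta_1(p_2,p_3)\,g^\theta_2(p_3,p_1)\,g^\theta_3(p_1,p_2)\,dp\,d\theta .
\]
The inner integral is at most $1$, by the Cauchy--Schwarz inequality in $p_1$ and then in $(p_2,p_3)$.
\end{proof}

In the rest of this section, $N=\max_jN_j$ and $K=\min_jN_j$.

\begin{lemma}\label{key}
If $f_j$ is supported in $\operatorname{supp}\chi_{N_j}\times\R$ for $j=1,2,3$, then
\[
\int_\Gamma\frac{f_1f_2f_3}{N+|\Omega|}\les N^{-1}K^{-\frac12+\delta}.
\]
\end{lemma}

\begin{proof}
By symmetry, we may restrict the integral to $|\xi_2|\le|\xi_3|\le|\xi_1|$. Then $|\xi_2|\le r:=\min(2K,|\xi_1|)$. Also $|\xi_1|\ge N/2$ unless $N=1$, so in all cases $r/|\xi_1|\les K/N$. Let $\lambda=NK^2$. For fixed $\zeta_1$, \eqref{res2} gives
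\[
\int_{|\xi_2|\le r}\frac{d\zeta_2}{(\lambda+|\Omega|)^2}
\le\int_{|\xi_2|\le r}\int_\R\frac{|\xi_2\xi_3|\,d\theta\,d\xi_2}{(\lambda+|\xi_1\xi_2\xi_3|\,d(\theta))^2}
\le\frac{8r}{\lambda|\xi_1|}\les\frac1{N^2K}.
\]
By the Cauchy--Schwarz inequality in $\zeta_2$ and then in $\zeta_1$, the integral of $f_1f_2f_3/(\lambda+|\Omega|)$ over our region is $O(N^{-1}K^{-1/2})$. This proves the lemma if $K=1$. For $K\ge2$, it takes care of the part where $|\Omega|\ge\lambda$.

It remains to consider $K\ge2$ and $|\Omega|<\lambda$. Now $|\xi_1\xi_2\xi_3|\sim N^2K$. By \eqref{res2}, $d(\theta)\le CK/N$ and
\[
\frac1{N+|\Omega|}\les\frac1{NK^{1/2}}\,\frac{\beta(\theta)}{|\xi_1\xi_2\xi_3|^{1/2}},\qquad
\beta(\theta):=\frac{\mathbf 1_{\{d(\theta)\le CK/N\}}}{(NK)^{-1}+d(\theta)} .
\]
Splitting at $|\theta|=1$, we find $\int\beta(\theta)|\theta|^{-1/2}d\theta\les1+\log(1+CK^2)\les K^\delta$. We conclude by Lemma \ref{trace}.
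\end{proof}

For a bounded measurable function $a$ on $\Gamma$, we set
\[
\Lambda_a(v_1,v_2,v_3)=(2\pi)^{-4}\int_\Gamma a\,\wh v_1(\zeta_1)\wh v_2(\zeta_2)\wh v_3(\zeta_3),
\]
so that $\Lambda_1(v_1,v_2,v_3)=\int v_1v_2v_3$.

\begin{proposition}\label{tri}
Assume that the $\wh v_j(t)$ are supported in a compact set independent of $t$, and that $|a|\le A$ whenever $\xi_j\in\operatorname{supp}\chi_{N_j}$ for $j=1,2,3$. Then, for $t,t'\in[0,T]$,
\[
\Bigl|\int_{t'}^t\Lambda_a(P_{N_1}v_1,P_{N_2}v_2,P_{N_3}v_3)\,d\tau\Bigr|\les AK^{-\frac12+\delta}\,[v_1]_{N_1}[v_2]_{N_2}[v_3]_{N_3},
\]
with a constant that does not depend on the compact set.
\end{proposition}

\begin{proof}
Let $w_j=P_{N_j}v_j$ and $b=a/(N+i\Omega)$, so that $a=Nb+i\Omega b$. Since $\partial_t\wh w_j=i\omega\wh w_j+\wh{Lw_j}$, we have
\begin{align*}
\Lambda_a(w_1,w_2,w_3)={}&N\Lambda_b(w_1,w_2,w_3)+\frac d{dt}\Lambda_b(w_1,w_2,w_3)\\
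&-\Lambda_b(Lw_1,w_2,w_3)-\Lambda_b(w_1,Lw_2,w_3)-\Lambda_b(w_1,w_2,Lw_3).
\end{align*}
All integrals converge absolutely, because $b$ and $\Omega b$ are bounded and the supports are compact. We integrate in time and apply Lemma \ref{key} to each term. The result follows from $T\le1$ and $\|Lw_j\|_{L^1_TL^2}\le N[v_j]_{N_j}$.
\end{proof}

\section{A priori estimates}

Let $\Pi_n$ be the Fourier projection onto $\{1/n\le|\xi|\le n,\ |\mu|\le n\}$. For $\phi\in L^2$, consider the Galerkin system
\begin{equation}\label{gal}
Lu_n=-\tfrac12\Pi_n\partial_x(u_n^2),\qquad u_n(0)=\Pi_n\phi .
\end{equation}
It is an ordinary differential equation, with a bounded linear part and a bounded quadratic part, in the Hilbert space $\Pi_nL^2\subset L^\infty$. It conserves the $L^2$ norm, so $u_n$ is global.

We will use the odd functions $h_N(\xi)=\xi\chi_N(\xi)^2$. They satisfy $|h_N|\les N$ and $|h_N'|\les1$. Hence, on $\Gamma$,
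\begin{equation}\label{sym}
|h_N(\xi_2)+h_N(\xi_3)|\les\min(|\xi_1|,N),\qquad
\Bigl|\sum_{j=1}^3h_N(\xi_j)\Bigr|\les\min_j|\xi_j| .
\end{equation}

\begin{proposition}\label{apriori}
Let $1/2<s_0\le s$. There is $\kappa>0$ with the following property. If $\|\phi\|_{H^{s_0,0}}\le\kappa$, and if $(m_N)$ is a positive sequence with $2^{1/2}\le m_{2N}/m_N\le2^{s+1}$, then on $[0,1]$
\begin{equation}\label{weights}
\sum_Nm_N^2[u_n]_N^2\les\sum_Nm_N^2\|P_N\phi\|^2,
\end{equation}
uniformly in $n$ and $(m_N)$.
\end{proposition}

\begin{proof}
We write $u=u_n$ and work on $[0,T]$. Only finitely many $[u]_N$ are nonzero. Set
\[
B=\sum_KK^{\frac12+\delta}[u]_K,\qquad \Sigma_N=\sum_{M\ge N/8}[u]_M .
\]
By \eqref{prod}, $N^{-1}\|P_NLu\|_{L^1_TL^2}\les B\Sigma_N$. Next, since $\Pi_nu=u$,
\[
\frac d{dt}\|P_Nu\|^2=\int u^2\,\partial_xP_N^2u=\frac13\Lambda_a(u,u,u),\qquad a=i\sum_{j=1}^3h_N(\xi_j).
\]
We decompose each factor dyadically. A block vanishes unless its two largest frequencies are at least $N/8$. If $K$ is its smallest frequency, then $|a|\les K$ on the block by \eqref{sym}. So Proposition \ref{tri} gives $\|P_Nu\|_{L^\infty_TL^2}^2\les\|P_N\phi\|^2+B\Sigma_N^2$. Altogether,
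\[
[u]_N\les\|P_N\phi\|+(B+B^{1/2})\Sigma_N .
\]
For $M\ge N/8$ we have $m_N/m_M\les(N/M)^{1/2}$. Hence Schur's test gives
\begin{equation}\label{boot}
\|m_N[u]_N\|_{\ell^2}\les\bigl\|m_N\|P_N\phi\|\bigr\|_{\ell^2}+(B+B^{1/2})\|m_N[u]_N\|_{\ell^2}.
\end{equation}

Take first $m_N=N^{s_0}$, and call $X(T)$ the left-hand side. Then $X$ is continuous, $X(0)\les\kappa$, and $B\les X$ if $\delta<s_0-1/2$. Thus $X\les\kappa+X^{3/2}+X^2$, and a continuity argument gives $X(1)\les\kappa$ for small $\kappa$. Hence $B\les\kappa$, and the last term of \eqref{boot} can be absorbed for every weight $(m_N)$ as in the statement.
\end{proof}

\section{Estimate on the difference equation}\label{S6}

The difference $w$ of two solutions of \eqref{KP}, or of \eqref{gal}, solves
\begin{equation}\label{lin}
Lw=-\Pi\,\partial_x(zw),\qquad w=\Pi w,
\end{equation}
where $z$ is the average of the two solutions and $\Pi$ is the identity or $\Pi_n$. We study \eqref{lin} for a general real coefficient $z$.

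\begin{proposition}\label{linear}
Let $\max(0,1-s)<\rho<s-1/2$. There is $\kappa>0$ with the following property. If $[z]_N\le\kappa N^{-s}$ for all $N$, and if $w\in L^\infty_TL^2$ is a real solution of \eqref{lin}, then, uniformly in $\Pi$,
\[
\|w(t)\|_{H^{-\rho,0}}\les\|w(t')\|_{H^{-\rho,0}}\qquad\text{for all }t,t'\in[0,T].
\]
\end{proposition}

\begin{proof}
Take $\delta<s-1/2-\rho$. By Lemma \ref{KT}, $z\in L^1_TL^\infty$. Hence $[w]_N$ is bounded in $N$, and $X:=\|N^{-\rho}[w]_N\|_{\ell^2}$ is finite. Set
\[
R_N=\sum_{K,M}K\min(K,M)^{-\frac12+\delta}[z]_K[w]_M,
\]
where the sum runs over the pairs for which the two largest of $K,M,N$ are comparable. By \eqref{prod}, $N^{-1}\|P_NLw\|_{L^1_TL^2}\les R_N$. Next,
\begin{equation}\label{en}
\|P_Nw(t)\|^2-\|P_Nw(t')\|^2=2\int_{t'}^t\int zw\,\partial_xP_N^2w .
\end{equation}
To bound the right-hand side, we may assume that $\wh z$ and $\wh w$ have compact support. Indeed, the multipliers $\eta(\xi/k)\eta(\mu/k)$ do not increase $[\,\cdot\,]_M$, are uniformly bounded on $L^\infty$, and tend strongly to the identity on $L^2$. So if we apply them to $z$ and $w$, the integral converges as $k\to\infty$, by dominated convergence in time.

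The right-hand side of \eqref{en} is then $\int_{t'}^t\Lambda_a(z,w,w)$ with $a=i(h_N(\xi_2)+h_N(\xi_3))$. We split it into blocks $\Lambda_a(P_Kz,P_Mw,P_{N'}w)$. A block vanishes unless $M\sim N$ or $N'\sim N$, and by symmetry we may assume $N'\sim N$. By \eqref{sym} and Proposition \ref{tri}, its time integral is at most a constant times
\[
\min(K,N)\min(K,M,N)^{-\frac12+\delta}[z]_K[w]_M[w]_{N'}\le K\min(K,M)^{-\frac12+\delta}[z]_K[w]_M[w]_{N'} .
\]
We have proved that
\[
[w]_N^2\les\|P_Nw(t')\|^2+R_N^2+R_N\sum_{N'\sim N}[w]_{N'} .
\]
With $Y=\|N^{-\rho}R_N\|_{\ell^2}$, this gives $X^2\les\|w(t')\|_{H^{-\rho,0}}^2+Y^2+XY$. It therefore suffices to show that $Y\les\kappa X$.

In $R_N$ we have $K\sim N$ if $M\ll N$, $K\les N$ if $M\sim N$, and $K\sim M$ if $M\gg N$. Summing in $K$, we get $N^{-\rho}R_N\les\kappa\sum_Mc(N,M)M^{-\rho}[w]_M$, where
\[
c(N,M)=\begin{cases}
N^{1-s-\rho}M^{\rho-\frac12+\delta}\le(M/N)^{s+\rho-1}&\text{if }M\ll N,\\
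1&\text{if }M\sim N,\\
N^{-\rho}M^{\frac12+\delta+\rho-s}\le(N/M)^{s-\frac12-\rho-\delta}&\text{if }M\gg N.
\end{cases}
\]
The exponents of $M/N$ and $N/M$ are positive, so Schur's test gives $Y\les\kappa X$.
\end{proof}

\section{Unconditional local well-posedness in $H^{s,0}$, $s>3/4$}\label{S7}

We fix $s$ and $s_0$ as in Theorem \ref{main}(1). Since $1-s_0<1/4<s_0-1/2$, Proposition \ref{linear} applies with the indices $(s_0,1/4)$.

\subsection{Uniqueness}
Let $u,v$ be two solutions that are small in $L^\infty_TH^{s_0,0}$, with $T\le1$. Propositions \ref{reg} and \ref{linear} give
\begin{equation}\label{lip}
\|u-v\|_{L^\infty_TH^{-1/4,0}}\les\|u(0)-v(0)\|_{H^{-1/4,0}} .
\end{equation}
By \eqref{scale}, any two solutions in $L^\infty(0,T';H^{s,0})$ become small after rescaling. Applying \eqref{lip} on consecutive intervals of length at most $1$, we obtain uniqueness.

\subsection{Existence}
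By \eqref{scale} with $\lambda=\kappa^2(1+R)^{-2}$, it suffices to prove existence and continuity on $[0,1]$ for data with $\|\phi\|_{H^{s_0,0}}\le\kappa$, where $\kappa$ is small. Let $u_n$ solve \eqref{gal}. By Proposition \ref{apriori}, $u_n$ is bounded in $L^\infty_1H^{s,0}$ and $[u_n]_N\les\kappa N^{-s_0}$.

Let $\psi$ be real with $\wh\psi\in C_c^\infty(\{\xi\ne0\})$. Such functions are dense in $L^2$. For large $n$,
\begin{equation}\label{weak}
\langle u_n(t),\psi\rangle=\langle U(t)\phi,\psi\rangle+\frac12\int_0^t\langle u_n^2(\tau),\partial_xU(\tau-t)\psi\rangle\,d\tau .
\end{equation}
Since $u_n^2$ is bounded in $L^\infty_1L^1$, these functions of $t$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t\in[0,1]$, and $u$ is weakly continuous.

Let $\tau_h$ denote translation by $h$ in $y$. The function $\tau_hu_n$ solves \eqref{gal} with datum $\tau_h\phi$. So Proposition \ref{linear} gives
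\[
\|\tau_hu_n(t)-u_n(t)\|_{H^{-1/4,0}}\les\|\tau_h\phi-\phi\| .
\]
Interpolating with the $H^{s,0}$ bound, we see that $\|\tau_hu_n(t)-u_n(t)\|\to0$ as $h\to0$, uniformly in $n$. The same holds for translations in $x$, by the $H^{s,0}$ bound alone. By the Kolmogorov--Riesz theorem, $u_n(t)\to u(t)$ in $L^2_{\rm loc}$ for every $t$. As $\partial_xU(\tau-t)\psi$ is a Schwartz function, we can pass to the limit in \eqref{weak}. Thus $u$ solves \eqref{KP}. It belongs to $L^\infty_1H^{s,0}$ and satisfies $\|u\|_{L^\infty_1H^{s_0,0}}\les\kappa$.

\subsection{Continuity in time and in the data}
Take $m_N=N^s\min(1,N/N_0)$ in \eqref{weights} and let $n\to\infty$. This gives
\begin{equation}\label{tail}
\sup_{0\le t\le1}\|P_{>N_0}u(t)\|_{H^{s,0}}^2\les\sum_N\min(1,N/N_0)^2N^{2s}\|P_N\phi\|^2 .
\end{equation}
As $N_0\to\infty$, the right-hand side tends to $0$, uniformly for $\phi$ in a compact subset of $H^{s,0}$. Each $P_Nu$ is continuous in time by Proposition \ref{reg}, so $u\in C([0,1];H^{s,0})$. If a sequence of data converges in $H^{s,0}$, then the high frequencies of the solutions are uniformly small by \eqref{tail}, and the low frequencies converge by \eqref{lip}. This completes the proof of Theorem \ref{main}(1).

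\section{Global well-posedness of KP-I in $E^s$, $s\ge1$}

From now on $\epsilon=-1$. By reversal, it suffices to consider positive times.

\subsection{A priori estimates in the energy spaces}
We need the classical inequality \cite{BIN}
\begin{equation}\label{sob}
\|f\|_{L^3}^3\les\|f\|^{3/2}\|f_x\|\,\|\D f\|^{1/2}.
\end{equation}
To prove it, let $W^2=1+a^2\xi^2+b^2\mu^2/\xi^2$ with $a=\|f\|/\|f_x\|$ and $b=\|f\|/\|\D f\|$. Then $\int W^{-6}d\zeta=Ca^{-2}b^{-1}$, and the Hausdorff--Young and H\"older inequalities give $\|f\|_{L^3}\les\|W^{-1}\|_{L^6}\|W\wh f\|\les a^{-1/3}b^{-1/6}\|f\|$.

By \eqref{sob} and Young's inequality,
\begin{equation}\label{coer}
\|f\|_{E^1}^2\les E(f)+C\bigl(M(f)+M(f)^3\bigr).
\end{equation}
It also follows from \eqref{sob} that
\begin{equation}\label{cv}
\begin{gathered}
\text{if $f_k$ is bounded in $E^1$ and $f_k\to f$ in $L^2$,}\\
\text{then $f_k\rightharpoonup f$ in $E^1$ and $f_k\to f$ in $L^3$.}
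\end{gathered}
\end{equation}

\begin{proposition}\label{cons}
Let $u\in L^\infty(0,T;H^{1,0})$ solve \eqref{KP} with $\phi\in E^1$. Then for all $t\in[0,T]$ we have $u(t)\in E^1$, $M(u(t))=M(\phi)$ and $E(u(t))=E(\phi)$.
\end{proposition}

\begin{proof}
By scaling and subdivision, we may assume that $T\le1$ and that $u$ is small in $L^\infty_TH^{1,0}$. By Proposition \ref{reg}, $Lu=-uu_x\in L^1_TL^2$. Hence $\frac d{dt}M(u)=-2\int u^2u_x=0$.

By uniqueness, $u$ is the weak limit of the $u_n$ from Section \ref{S7}. Since $\|u_n(t)\|=\|\Pi_n\phi\|\to\|u(t)\|$, the convergence $u_n(t)\to u(t)$ is strong in $L^2$. The system \eqref{gal} reads
\[
\partial_tu_n=\partial_x\Pi_nE'(u_n),\qquad E'(u)=-u_{xx}+\D^2u-\tfrac12u^2,
\]
and $\partial_x\Pi_n$ is skew-adjoint. Thus $E(u_n(t))=E(\Pi_n\phi)\to E(\phi)$. By \eqref{coer} and \eqref{cv}, $u(t)\in E^1$ and $E(u(t))\le E(\phi)$. Applying this inequality to the solution $(\tau,x,y)\mapsto u(t-\tau,-x,y)$, we get equality.
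\end{proof}

\begin{proposition}\label{Dtail}
Let $s>1$ and let $\phi\in E^s$, with $\|\phi\|_{H^{s,0}}$ small. Then, for $t\in[0,1]$ and all $N_0,N_1$,
\[
\|P_{>N_0}\D u(t)\|_{H^{s-1,0}}\les\|P_{>N_1}\D\phi\|_{H^{s-1,0}}+(N_1/N_0)^{1/4}\|\D\phi\|_{H^{s-1,0}} .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{apriori}, $[u_n]_N\les N^{-s}\|\phi\|_{H^{s,0}}$. The function $\D u_n$ solves the linear differential equation
\[
Lv=-\Pi_n(u_nv_x)
\]
in $\Pi_nL^2$. Let $S_n(t)$ be its solution operator. If $w$ solves \eqref{lin} with $z=u_n$ and $\Pi=\Pi_n$, then $\langle v,w\rangle$ is constant in time. We may prescribe $w(t)$ freely in $\Pi_nL^2$, and Proposition \ref{linear} bounds $w(0)$. By duality,
\[
\|S_n(t)g\|_{H^{\rho,0}}\les\|g\|_{H^{\rho,0}}\qquad\text{for }g\in\Pi_nL^2,\quad\rho\in\{s-1,\ s-3/4\}.
\]
Now write
\[
\D u_n(t)=S_n(t)\Pi_nP_{>N_1}\D\phi+S_n(t)\Pi_nP_{\le N_1}\D\phi .
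\]
Using $\rho=s-1$ for the first term and $\rho=s-3/4$ for the second, we obtain the estimate for $u_n$. It passes to the weak limit.
\end{proof}

\subsection{Well-posedness in $E^s$}
Let $s\ge1$ and $\phi\in E^s$. By Proposition \ref{cons} and \eqref{coer}, $\|u(t)\|_{E^1}\le C(\|\phi\|_{E^1})$ as long as the solution exists. Hence Theorem \ref{main}(1) can be iterated with a time step that depends only on $s$ and on a bound for $\|\phi\|_{E^1}$. So $u$ is global. Moreover, if $\phi^k\to\phi$ in $E^s$, then the corresponding solutions satisfy $u^k\to u$ in $C([0,T];H^{s,0})$ for every $T$.

Let $t_k\to t$ in $[0,T]$. Then $u^k(t_k)\to u(t)$ in $H^{1,0}$. By \eqref{cv}, the convergence also holds in $L^3$ and weakly in $E^1$. Since
\[
E(u^k(t_k))=E(\phi^k)\to E(\phi)=E(u(t)),
\]
we get $\|\D u^k(t_k)\|\to\|\D u(t)\|$, and therefore $\D u^k(t_k)\to\D u(t)$ in $L^2$. Taking $\phi^k=\phi$, we see that $\D u$ is continuous in $L^2$. The general case then shows that
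\begin{equation}\label{L2}
\D u^k\to\D u\quad\text{in }C([0,T];L^2).
\end{equation}
This settles the case $s=1$.

Let $s>1$. After rescaling, we may assume that $u$ and all the $u^k$ are small in $L^\infty_TH^{s,0}$, and it suffices to treat one unit interval after another. Choose $N_1$ large, and then $N_0$ large, in Proposition \ref{Dtail}. We find that $P_{>N_0}\D u^k$ and $P_{>N_0}\D u$ tend to $0$ in $L^\infty_1H^{s-1,0}$ as $N_0\to\infty$, uniformly in $k$. Together with \eqref{L2}, this shows that $\D u^k$ and $\D u$ belong to $C([0,1];H^{s-1,0})$, and that $\D u^k\to\D u$ in this space. In particular $u^k(1)\to u(1)$ in $E^s$, so the argument can be repeated. This completes the proof of Theorem \ref{main}. \qed

\end{document}
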